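# A sharp threshold for the existence of PPT states in random subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a Haar random subspace of a large tensor product supports a quantum state with positive partial transpose (PPT). If the subspace occupies a fraction $\alpha$ of the total dimension, there is a sharp transition at an explicit value $\alpha_*$, approximately $0.5695$ for two parties. Below $\alpha_*$, every state on the subspace fails the PPT test. Above it, the subspace supports a PPT state although it contains no product vector. We also compute the limiting value of the underlying semidefinite program, for any number of parties and any family of cuts. As an application, we find the asymptotic number of random pure states that a PPT measurement can discriminate unambiguously.

## 1 Introduction

Let $V$ be a subspace of dimension $r$ in $\mathbb C^{d_1}\otimes\mathbb C^{d_2}$, let $P$ be the projection onto $V$, and put $D=d_1d_2$. Write $\Gamma$ for transposition of the second factor. A state $\rho$ is *PPT* if $\Gamma\rho\succeq0$, as every separable state is (Peres, 1996). We study the feasibility problem
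$$\rho=P\rho P\succeq0,\qquad \operatorname{Tr}\rho=1,\qquad \Gamma\rho\succeq0. \tag{1}$$
If (1) has no solution, $V$ is called an *NPT subspace*. If (1) has a solution and $V$ contains no product vector, that solution is a PPT entangled state (Horodecki, 1997).

The extreme cases are understood:

- NPT subspaces exist up to dimension $(d_1-1)(d_2-1)$, and not beyond (Johnston, 2013).
- States with $\Gamma\rho\succ0$ exist from rank $d_1+d_2-1$ on (Li, Wang and Duan, 2017; Johnston and Lovitz, 2026).

Both properties survive small perturbations of $V$, so between these dimensions both outcomes have positive Haar measure. Dimension counting, which decides whether a generic subspace contains a product vector (Walgate and Scott, 2008), therefore cannot decide (1). We ask which outcome is typical when
$$r/D\to\alpha\in(0,1).$$

For a single random state the PPT threshold is known (Aubrun, 2012; Fukuda and Śniady, 2013), and the partial transposes of random projections and other invariant matrices have been studied by Montanaro (2013) and Nechita (2018). The spectrum of $\Gamma P$ gives two tests. If $\Gamma P\succeq0$, then $P/r$ solves (1). If $\|\Gamma P\|<1$, then (1) has no solution. This spectrum approaches a semicircle with center $\alpha$ and radius $2\sqrt{\alpha(1-\alpha)}$, so both tests fail for $1/5<\alpha<4/5$. Singh and Arvind (2026) recently settled (1) for subspaces of $\mathbb C^3\otimes\mathbb C^3$ without product vectors. In high dimension, we know of no earlier proof that a threshold exists and no prediction of its value.

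This paper has two aims:

- to prove that (1) has a sharp threshold, and to compute it;
- to find the exact margin by which (1) is feasible or infeasible, also for many parties.

## 2 Main Result

Fix $n\ge2$, and let $\mathbb C^D=\mathbb C^{d_1}\otimes\dots\otimes\mathbb C^{d_n}$. For $S\subseteq\{2,\dots,n\}$, let $\Gamma_S$ transpose the factors in $S$. Fix distinct nonempty sets $S_1,\dots,S_m\subseteq\{2,\dots,n\}$. Write $\Gamma_j=\Gamma_{S_j}$, and let $\Gamma_0$ be the identity.

**Example 2.1 (Two parties).** Problem (1) corresponds to $n=2$ and $m=1$.

**Example 2.2 (All cuts).** Taking all $m=2^{n-1}-1$ sets asks for a state that is PPT across every cut. Its absence is the multipartite NPT property proposed by Johnston (2013).

Throughout, $P$ is a Haar random projection of rank $r$. Limits are taken as $\min_kd_k\to\infty$ and $r/D\to\alpha\in(0,1)$, with no condition on the ratios of the $d_k$. We write $\operatorname{tr}=D^{-1}\operatorname{Tr}$ and $\|X\|_2^2=\operatorname{tr}X^*X$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $x_\pm=\max(\pm x,0)$. Define the margin
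$$\mu(P)=\max\Big\{\min_{1\le j\le m}\lambda_{\min}(\Gamma_jX)\ :\ X=PXP\succeq0,\ \operatorname{tr}X=1\Big\}. \tag{2}$$
For $m=1$ this is a rescaling of the program used by Singh and Arvind (2026). The subspace supports a state that is PPT for all $m$ cuts exactly when $\mu(P)\ge0$.

Let $\nu$ be the semicircle law on $[-2,2]$. For $t<2$, set
$$M_1(t)=\int(s-t)_+\,d\nu,\qquad M_2(t)=\int(s-t)_+^2\,d\nu,\qquad \delta(t)=\int s\,(s-t)_+\,d\nu .$$
Define $\omega$ on $[0,\infty)$ by $\omega(0)=0$ and
$$\omega\Big(\frac{M_2(t)}{M_1(t)^2}-1\Big)=\frac{\delta(t)^2}{M_1(t)^2}. \tag{3}$$
For $L>0$ and $u\ge u_\alpha:=1/\alpha-1$, let
$$\Phi_{\alpha,L}(u)=\alpha\,\omega\big(\alpha(1+u)-1\big)-m\big(u-L\,\omega(u/L)\big),\qquad \Psi(\alpha,L)=\max_{u\ge u_\alpha}\Phi_{\alpha,L}(u). \tag{4}$$

**Lemma 2.3.** *These functions are well defined. For each $\alpha\in(0,1)$ there is a unique $L(\alpha)>0$ with $\Psi(\alpha,L(\alpha))=0$. The function $L(\cdot)$ is continuous and strictly decreasing, and it equals $1$ at a unique point $\alpha_*=\alpha_*(m)\in(0,4/5)$.*

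**Theorem 2.4.** *We have $\mu(P)\to1-\sqrt{L(\alpha)}$ in probability. In particular,*
$$\mathbb P\big(\text{some state on the range of }P\text{ is PPT for all }m\text{ cuts}\big)\to\begin{cases}1&\text{if }\alpha>\alpha_*,\\0&\text{if }\alpha<\alpha_*.\end{cases}$$

Section 4 gives $\alpha_*(1)\approx0.5695$. For two parties and $\alpha<1$, the subspace almost surely contains no product vector once the dimensions are large (Walgate and Scott, 2008). The states found above the threshold are therefore entangled.

A measurement $(E_0,\dots,E_N)$ *unambiguously discriminates* vectors $\psi_1,\dots,\psi_N$ if, for $i,j\ge1$, $\langle\psi_i,E_j\psi_i\rangle>0$ holds exactly when $i=j$. It is PPT if $\Gamma E_j\succeq0$ for all $j$. For generic vectors, unrestricted measurements succeed up to $N=D$, and local ones only up to $N=d_1+d_2-1$ (Walgate and Scott, 2008).

**Corollary 2.5.** *Let $\psi_1,\dots,\psi_N$ be independent Haar unit vectors in $\mathbb C^{d_1}\otimes\mathbb C^{d_2}$, with $N/D\to\beta\in(0,1)$. The probability that some PPT measurement discriminates them unambiguously tends to $1$ if $\beta<1-\alpha_*(1)$, and to $0$ if $\beta>1-\alpha_*(1)$.*

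The closest methods are those of Potechin and Xu (2026) for the Lovász theta function and of de la Cerda, Potechin, Tulsiani and Xu (2026) for ellipsoid fitting. They build certificates by taking the positive part of a semicircular matrix and repeatedly correcting its higher Chebyshev terms. Our iteration has that form, and is also related to orthogonal AMP (Ma and Ping, 2017). Freeness of partial transposes goes back to Mingo and Popa (2019). Converting a scalar system into an optimal pair for a convex program in a Hilbert space is a technique from high-dimensional statistics (Montanari, Ruan, Sohn and Yan, 2019; Koriyama and Bellec, 2025).

Two further ingredients are needed here. One is a limit algebra for iterated partial transposes. The other is a way to correct outlying eigenvalues while keeping the support constraint exact.

## 3 Infinite Dimensional Semidefinite Program

A *diagram* is a finite set of vertices carrying, for each party $k$, a linear order $<_k$ and a sign $\pm$ at each vertex. All signs of party $1$ are $+$, and isomorphic diagrams are identified. We use three operations:

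- The adjoint $\pi^*$ reverses all orders and keeps the signs.
- The transpose $\Gamma_S\pi$ reverses the orders and flips the signs of the parties in $S$.
- The concatenation of $\pi$ and $\pi'$ puts all of $\pi$ before all of $\pi'$ in every order.

A nonempty diagram is *composite* if it is a concatenation of two nonempty diagrams, and *prime* otherwise. The common initial segments of the orders form a chain, so each diagram factors uniquely into primes.

Let $\mathcal H$ be the real Hilbert space of $\xi\in\ell^2(\text{primes})$ with $\xi_{\pi^*}=\overline{\xi_\pi}$. Let $(\mathcal M,\tau)$ be Voiculescu's free Gaussian von Neumann algebra over $\mathcal H$. We use the following standard facts (Voiculescu, Dykema and Nica, 1992; Nica and Speicher, 2006; Kemp, Nourdin, Peccati and Speicher, 2012).

**(F1)** $L^2(\mathcal M,\tau)$ is the full Fock space over $\ell^2(\text{primes})$, so the diagrams form an orthonormal basis. Their span $\mathcal A$ is a $*$-subalgebra of $\mathcal M$, whose unit is the empty diagram and whose adjoint is the one above. The trace $\tau(\pi_1\cdots\pi_q)$ counts the noncrossing pairings of all prime factors in which each factor is paired with a copy of its adjoint from a different $\pi_i$.

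**(F2)** Each $z\in\mathcal H$ is centered semicircular, so $\|z\|=2\|z\|_2$. Orthogonal elements of $\mathcal H$ are free. The $L^2$ space generated by a subspace of $\mathcal H$ is the Fock space over that subspace. If $\|s\|_2=1$ and $U_k$ are the orthonormal polynomials of $\nu$, then $U_k(s)=s^{\otimes k}$.

**(F3)** If $s$ is standard semicircular and free from a projection $p$ of trace $\alpha$, then $psp/\sqrt\alpha$ is standard semicircular in $(p\mathcal Mp,\tau/\alpha)$.

The self-adjoint part of $L^2(\mathcal M,\tau)$ splits as
$$\mathcal L=\mathbb R1\oplus\mathcal H\oplus\mathcal K,$$
where $\mathcal K$ corresponds to the composite diagrams. The maps $\Gamma_S$ permute the diagrams and commute with the adjoint. They act on $\mathcal L$ as commuting orthogonal involutions that fix $1$. Let $g$ be the one-vertex diagram with all signs $+$, and let $\mathcal H^\circ=\mathcal H\cap g^\perp$.

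**Lemma 3.1.** *If $S\neq\emptyset$, then $\Gamma_S\mathcal K\subseteq\mathcal H^\circ$. Hence $\Gamma_0\mathcal K,\dots,\Gamma_m\mathcal K$ are mutually orthogonal.*

Let $p=\mathbf 1\{|g|>a\}$, with $a$ chosen so that $\tau(p)=\alpha$. Since $p$ is an even function of $g$, we have $p-\alpha\in\mathcal K$. The counterpart of (2) is
$$\max\big\{\lambda\ :\ x\in\mathcal L,\ \ x=pxp\ge0,\ \ \tau(x)=1,\ \ \Gamma_jx\ge\lambda\ \text{ for }1\le j\le m\big\}. \tag{5}$$

To connect (2) and (5), define a *formula* as a finite expression built from the identity and one projection. The allowed operations are real linear combinations, the maps $\Gamma_S$, and functional calculus by Lipschitz functions $f:\mathbb R\to\mathbb R$. Evaluating a formula at $P$ gives its *matrix* $X$. Evaluating it at $p$ gives its *value* $x\in\mathcal L$.

For bounded Lipschitz $f$, the operation $x\mapsto pf(x)p$ is also available. Indeed, with $b\bullet c=\frac12((b+c)^2-b^2-c^2)$, we have $pbp=2p\bullet(p\bullet b)-p\bullet b$, and squaring is Lipschitz on bounded intervals.

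**Theorem 3.2 (Transfer).** *Let a formula have matrix $X$ and value $x$.*

1. *$\mathbb E\operatorname{tr}X\to\tau(x)$, and $\operatorname{tr}X\to\tau(x)$ in probability.*
2. *Suppose $x\ge0$, let $\varepsilon>0$, and put $N=(X+\varepsilon)_-$. Then $\|\Gamma_SN\|\to0$ in probability for every nonempty $S$.*

Part 2 allows $X$ to have eigenvalues below $-\varepsilon$. It says that the matrix which corrects them is negligible after any nontrivial partial transposition.

**Theorem 3.3 (Certificates).** *Let $\lambda=1-\sqrt{L(\alpha)}$. There is $\kappa>0$ such that the following hold for every $\varepsilon>0$.*

1. *Some formula satisfies $X=PXP\succeq0$ for all $P$, $\tau(x)=1$, and $\Gamma_jx\ge\lambda-\varepsilon$ for $1\le j\le m$.*
2. *Some formulas with matrices $Y_0,\dots,Y_m$ satisfy $PY_0P\succeq0$ and $Y_1,\dots,Y_m\succeq0$ for all $P$, and their values satisfy*
$$\sum_{j=1}^m\tau(y_j)=\kappa,\qquad\sum_{j=0}^m\Gamma_jy_j\le\lambda\kappa+\varepsilon .$$

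Here is an informal account of (4). Take a feasible $x$ with $\|x-1\|_2^2=u$, and write $\Gamma_jx=1+z_j+F_j$ with $z_j\in\mathcal H$ and $F_j\in\mathcal K$. Lemma 3.1 and Bessel's inequality give
$$\sum_{j=0}^m\big(u-\|z_j\|_2^2\big)\le u .$$
Positivity limits the size of the semicircular part $z_j$. The limit on $\|z_j\|_2^2$ is $L\omega(u/L)$ for $j\ge1$, where $L=(1-\lambda)^2$. It is $\alpha\omega(\alpha(1+u)-1)$ for $z_0\in\mathcal H^\circ$. Substituting these limits gives $\Phi_{\alpha,L}(u)\ge0$. Appendix C constructs an element that attains all of these bounds at once, and the stationarity condition $\Phi'_{\alpha,L}(u)=0$ supplies its dual certificate.

## 4 Numerical Values

For $t=2\cos\theta$ with $0<\theta<\pi$, integration gives
$$M_1=\frac{4\sin^3\theta}{3\pi}-t\,\frac{\theta-\sin\theta\cos\theta}{\pi},\qquad \delta=\frac{4\theta-\sin4\theta}{4\pi}-t\,\frac{4\sin^3\theta}{3\pi},\qquad M_2=\delta-tM_1 .$$
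Suppose that $t$ and $\alpha\in(0,1)$ satisfy
$$\alpha=m\Big(1+\frac{t\delta}{M_1}\Big),\qquad\alpha^2=m(1-\delta),\qquad1<\frac{\alpha M_2}{M_1^2}\le\frac54 .$$
Put $u=M_2/M_1^2-1$, so that $\omega(u)=\delta(1+u)+t\delta/M_1$. Lemma A.1 below gives $\Phi_{\alpha,1}(u)=\Phi_{\alpha,1}'(u)=0$, and concavity gives $\alpha=\alpha_*$. Solving these equations numerically yields the following rounded values, on which no proof depends.

| Setting | $m$ | $t$ | $\alpha M_2/M_1^2$ | $\alpha_*$ |
|---|---|---|---|---|
| two parties | 1 | $-0.4234$ | $1.234$ | $0.5695$ |
| three parties, all cuts | 3 | $-0.945$ | $1.117$ | $0.653$ |

## Appendix A. Properties of the threshold: Lemma 2.3

**Lemma A.1.** *The map $t\mapsto M_2/M_1^2-1$ is an increasing bijection from $(-\infty,2)$ onto $(0,\infty)$. Denote its inverse by $t(u)$. The function $\omega$ is $C^1$ and concave, with $\omega'(u)=\delta(t(u))\in(0,1]$ and $\omega\le4$. Moreover, $\omega(u)=u$ for $u\le1/4$, while $t(u)>-2$ and $\omega'(u)<1$ for $u>1/4$.*

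*Proof.* Let $M_0(t)=\nu((t,\infty))$. We have $M_1'=-M_0$, $M_2'=-2M_1$ and $\delta=M_2+tM_1$. Therefore
$$\Big(\frac{M_2}{M_1^2}\Big)'=\frac{2(M_0M_2-M_1^2)}{M_1^3},\qquad\Big(\frac{\delta^2}{M_1^2}\Big)'=\delta\cdot\frac{2(M_0M_2-M_1^2)}{M_1^3}.$$
Cauchy–Schwarz gives $M_0M_2>M_1^2$. This proves monotonicity and the formula for $\omega'$. It also shows that $M_2/M_1^2>1/M_0\to\infty$ as $t\to2$.

For $t\le-2$ we have $M_1=-t$, $M_2=1+t^2$ and $\delta=1$, so $u=\omega(u)=t^{-2}$. On $(-2,2)$ we have $\delta'=-\int_t^2s\,d\nu<0$, and $\delta\to0$ as $t\to2$. Finally, $\delta\le2M_1$ gives $\omega\le4$. ∎

*Proof of Lemma 2.3.* Let $e(v)=v-\omega(v)$. This function is convex, vanishes on $[0,1/4]$, and has $e'>0$ beyond $1/4$. The last term of $\Phi_{\alpha,L}$ is $-mLe(u/L)$, so $\Phi_{\alpha,L}$ is concave. Using $\omega(v)\le\min(v,4)$,
$$\Phi_{\alpha,L}(u)\le\alpha^2(u-u_\alpha)-mu+4mL\le4mL-u_\alpha. \tag{6}$$
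The middle expression tends to $-\infty$ as $u\to\infty$, locally uniformly in $(\alpha,L)$. So the maximum is attained and $\Psi$ is continuous.

Every maximizer satisfies $u/L>1/4$, since the right derivative of $\Phi_{\alpha,L}$ is positive otherwise. The quantity $Le(u/L)$ is nonincreasing in $L$. At $v=u/L>1/4$ its derivative in $L$ is $e(v)-ve'(v)<0$. Thus $\Psi$ is strictly increasing in $L$. It is also strictly increasing in $\alpha$, because the first term of $\Phi_{\alpha,L}$ increases strictly and the range of $u$ grows.

By (6), $\Psi<0$ when $4mL<u_\alpha$. If $L\ge4u_\alpha$, then $\Phi_{\alpha,L}(u_\alpha)=0$ and $u_\alpha$ is not a maximizer, so $\Psi>0$. In particular, $\Psi(\alpha,1)<0$ for small $\alpha$, and $\Psi(4/5,1)>0$. The lemma follows from continuity and strict monotonicity. ∎

Now take $L=L(\alpha)$ and a maximizer $u$. Since $e(u/L)>0$ and $\Phi_{\alpha,L}(u)=0$, the first term of $\Phi_{\alpha,L}(u)$ is positive. Hence
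$$u>u_\alpha,\qquad u/L>1/4,\qquad\Phi_{\alpha,L}(u)=\Phi_{\alpha,L}'(u)=0. \tag{7}$$

## Appendix B. From the algebra to matrices: Lemma 3.1 and Theorem 3.2

### B.1 Proof of Lemma 3.1

Suppose that $\pi$ and $\Gamma_S\pi$ are both composite. Let $A$ and $B$ be nonempty proper common initial segments for $\pi$ and $\Gamma_S\pi$, respectively. Both are initial for $<_1$, so they are nested. For $k\in S$, the set $A$ is initial and $B$ is final for the order $<_k$ of $\pi$. The larger of the two then contains both endpoints of that order, and hence every vertex. This is a contradiction.

So $\Gamma_S$ sends composite diagrams to primes with at least two vertices, and these are orthogonal to $g$. For $i\ne j$, the map $\Gamma_i\Gamma_j$ is a nontrivial partial transposition. Hence $\Gamma_i\Gamma_j\mathcal K\perp\mathcal K$. ∎

### B.2 Convergence of traces

Let $G$ be a $D\times D$ GUE matrix with $\mathbb E\,G_{ab}G_{ce}=D^{-1}\mathbf 1\{a=e,\,b=c\}$. Each entry has one row index and one column index for each party.

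Given a diagram $\pi$, place an entry of $G$ at each vertex. For each party $k$, run a line through the vertices in the order $<_k$. At a vertex of sign $+$, the line enters through the $k$-th row index and leaves through the $k$-th column index. At a vertex of sign $-$, it does the reverse. Identify each leaving index with the next entering index, take the Wick product of the entries, and sum over the internal indices. The first and last indices of the lines are the row and column indices of a matrix $W(\pi)$.

Set $W(1)=I$ and extend $W$ linearly to $\mathcal A$. By construction,
$$W(g)=G,\qquad W(y^*)=W(y)^*,\qquad W(\Gamma_Sy)=\Gamma_SW(y).$$

**Lemma B.1.** *For $y_1,\dots,y_q\in\mathcal A$, we have $\mathbb E\operatorname{tr}W(y_1)\cdots W(y_q)\to\tau(y_1\cdots y_q)$.*

*Proof.* We may take the $y_i$ to be diagrams with $\ell>0$ vertices in total. By Wick's theorem, the expectation is a sum over pairings of the vertices with no pair inside one $y_i$.

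The weight of a pairing is $\prod_kd_k^{\,v_k-\ell/2-1}$, where $v_k$ counts the free indices of party $k$. Arrange the vertices as the sides of an $\ell$-gon in the concatenated order $<_k$, and glue paired sides, with a twist when their $k$-th signs differ. Then $v_k$ is the number of vertices of the glued surface. By Euler's formula, $v_k\le\ell/2+1$, with equality exactly for a sphere. The limit therefore counts the pairings that, for every party, are noncrossing and join equal signs.

Fix such a pairing, and list all prime factors as $\rho_1,\dots,\rho_h$. No pair lies inside a factor $\rho_i$. List the other factors in the backward cyclic order $i-1,i-2,\dots,i+1$. As we move through $\rho_i$ in any order $<_k$, noncrossing forces the partners to move forward in this list.

Let $\rho_j$ be the first listed factor that contains a partner. The vertices of $\rho_i$ matched into $\rho_j$ form an initial segment of every order. Since $\rho_i$ is prime, they exhaust $\rho_i$. The same argument applies to $\rho_j$. The two factors are thus matched bijectively, reversing all orders and preserving all signs, so $\rho_j=\rho_i^*$.

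Conversely, each noncrossing pairing of factors with their adjoints, with no pair inside one $y_i$, gives exactly one such pairing of vertices. The count is the one in (F1). ∎

We will use the standard inequality
$$\|f(x)-f(y)\|_2\le\operatorname{Lip}(f)\,\|x-y\|_2, \tag{8}$$
valid for Hermitian matrices and in $\mathcal L$. It shows that the matrix of a formula is a Lipschitz function of $P$ for $\|\cdot\|_F$, with a constant independent of the dimensions.

We also use concentration of Haar measure (Meckes, 2019, Theorem 5.17). If $F$ is real and $K$-Lipschitz for $\|\cdot\|_F$ on the projections of a given rank, then
$$\mathbb P\big(|F(P)-\mathbb EF(P)|\ge t\big)\le2e^{-cDt^2/K^2} \tag{9}$$
for a universal $c>0$.

*Proof of Theorem 3.2, part 1.* Realize $P$ as the spectral projection of $G$ for its $r$ eigenvalues of largest modulus. For a sequence of random matrices, put $[X]=\limsup(\mathbb E\|X\|_2^2)^{1/2}$. Write $X\approx x$ if there are self-adjoint $y_k\in\mathcal A$ with $\|x-y_k\|_2\to0$ and $[X-W(y_k)]\to0$. This relation is preserved by linear combinations, by $\Gamma_S$, and by simultaneous limits in $[\cdot]$ and $\|\cdot\|_2$.

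It is also preserved by a Lipschitz function $f$. By (8), it suffices to treat $X=W(y)$ and $x=y$. Choose a polynomial $q$ within $\eta$ of $f$ on the spectrum of $y$. By Lemma B.1, the mean spectral law of $W(y)$ converges in all moments to the compactly supported law of $y$. Hence $[f(W(y))-q(W(y))]\le\eta$. Expanding the square and applying Lemma B.1 gives $[q(W(y))-W(q(y))]=0$. So $f(W(y))\approx f(y)$.

By Wigner's theorem, $[P-\mathbf 1\{|G|>a\}]=0$. Approximating this indicator by bounded Lipschitz functions in $L^2(\nu)$ gives $P\approx p$. By induction, $X\approx x$ for every formula, and so $\mathbb E\operatorname{tr}X\to\tau(x)$. Convergence in probability follows from (9). ∎

### B.3 Outlying eigenvalues

The unit sphere of $\mathbb C^k$ has a $1/4$-net with at most $9^{2k}$ points. For Hermitian $A$, the maximum of $|\langle v,Av\rangle|$ over this net is at least $\|A\|/2$.

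**Lemma B.2.** *Let $\mathcal G$ be a set of projections of a given rank, with Haar measure at least $1/2$. Let $A(P)$ be Hermitian, and suppose that $P\mapsto\langle v,A(P)v\rangle$ is $K$-Lipschitz on $\mathcal G$ for each unit vector $v$. Then, for a universal $C$,*
$$\mathbb E\big[\,\|A(P)-\mathbb E[A\mid\mathcal G]\|\ \big|\ \mathcal G\big]\le CK .$$

*Proof.* Extend each scalar function to a $K$-Lipschitz function $F_v$ on all projections of that rank. By (9) and a union bound over the net, $\mathbb E\max_v|F_v-\mathbb EF_v|\le C'K$. For an independent copy $P'$, this gives
$$\mathbb E\big[\|A(P)-A(P')\|\,\mathbf 1\{P,P'\in\mathcal G\}\big]\le4C'K .$$
Divide by $\mathbb P(\mathcal G)^2$ and apply Jensen's inequality in $P'$. ∎

*Proof of Theorem 3.2, part 2.* Every formula commutes with conjugation by $O_1\otimes\dots\otimes O_n$ for real orthogonal $O_k$. These matrices act irreducibly on $\mathbb C^D$. So the mean of the matrix of a formula is a multiple of $I$. The same holds after conditioning on an event invariant under these conjugations.

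Let $J=\mathbf 1\{X<-\varepsilon\}$ be the support projection of $N$. For $B\succeq0$, let $h(B)$ be the maximum of $\langle\xi,B\xi\rangle$ over unit vectors that are products across the cut $S\,|\,S^c$.

*Step 1: $h(J)\to0$ in probability.* Let $B=\min(1,X_-/\varepsilon)\succeq J$. This is a formula with value $0$, so $\mathbb EB=o(1)I$. Put $D_S=\prod_{k\in S}d_k$. Using one net on each side of the cut, $h(B)$ is at most four times a maximum over
$$9^{2(D_S+D/D_S)}=e^{o(D)}$$
fixed vectors. By (9), that maximum tends to $0$ in probability.

Fix $\eta>0$ and set $\mathcal G=\{P:h(J)\le\eta^2\}$. This event is invariant, and its probability tends to $1$.

*Step 2: a small Lipschitz constant on $\mathcal G$.* Let $v=\sum_i\sqrt{q_i}\,a_i\otimes b_i$ be the Schmidt decomposition of a unit vector, with the $b_i$ on the side $S$. Put $A_v=\Gamma_S(vv^*)$. Direct multiplication gives
$$A_v^2=\sum_{i,j}q_iq_j\,(a_i\otimes\bar b_j)(a_i\otimes\bar b_j)^* .$$
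This is a mixture of product states. So $\|JA_v\|_F^2=\operatorname{Tr}(JA_v^2)\le\eta^2$ on $\mathcal G$.

Take $P,P'\in\mathcal G$, and put $\Delta=N-N'$, where primes denote evaluation at $P'$. Since $(I-J)\Delta(I-J')=0$, we have $\Delta=J\Delta+(I-J)\Delta J'$. Therefore
$$|\langle v,(\Gamma_S\Delta)v\rangle|=|\operatorname{Tr}(A_v\Delta)|\le2\eta\|\Delta\|_F\le2\eta K\|P-P'\|_F,$$
where $K$ is the Lipschitz constant of the formula $N$.

*Step 3: conclusion.* Since $N\succeq0$ has value $0$, invariance and part 1 give $\mathbb E[\Gamma_SN\mid\mathcal G]=o(1)I$. Lemma B.2 yields $\mathbb E[\|\Gamma_SN\|\mid\mathcal G]\le2C\eta K+o(1)$. The constant $K$ does not depend on $\eta$, and $\eta$ is arbitrary. ∎

## Appendix C. Solution of the infinite dimensional program: Theorem 3.3

Take $(L,u)$ from (7) and $\lambda=1-\sqrt L$. Put $u_0=\alpha(1+u)-1>0$, $t_0=t(u_0)$ and $t_1=t(u/L)\in(-2,2)$. For $1\le j\le m$, define
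$$\begin{aligned}
w_0&=\sqrt{\alpha\,\omega(u_0)},&\delta_0&=\alpha^2\delta(t_0),&b_0&=\sqrt\alpha\,t_0w_0,&\lambda_0&=0,\\
w_j&=\sqrt{L\,\omega(u/L)},&\delta_j&=\delta(t_1),&b_j&=t_1w_j,&\lambda_j&=\lambda .
\end{aligned}$$
All the $\delta_j$ lie in $(0,1)$. The two equations in (7) become
$$\sum_{j=0}^m(u-w_j^2)=u,\qquad\sum_{j=0}^m(1-\delta_j)=1. \tag{10}$$

Let $\Pi_0(x)=(pxp)_+$, and let $\Pi_j(x)=x_+$ for $j\ge1$. These are the metric projections of $\mathcal L$ onto the cones $\{x=pxp\ge0\}$ and $\{x\ge0\}$. On the sphere $\mathbb S_j=\{z\in\mathcal H^\circ:\|z\|_2=w_j\}$, define
$$\sigma_j(z)=\lambda_j+\delta_j^{-1}\Pi_j(z-b_j),\qquad F_j(z)=\sigma_j(z)-1-z .$$

**Lemma C.1.** *For $z\in\mathbb S_j$, we have $F_j(z)\in\mathcal K$ and $\|F_j(z)\|_2^2=u-w_j^2$.*

*Proof.* Write $z=w_js$. It suffices to show that $\sigma_j(z)$ has trace $1$, variance $u$, and $\mathcal H$-component $z$.

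For $j\ge1$, substituting the definitions gives $\sigma_j(z)=\lambda+\sqrt L\,(s-t_1)_+/M_1(t_1)$. The three claims follow from (3) and (F2).

For $j=0$, the element $s$ is free from $p$. By (F3), $s'=psp/\sqrt\alpha$ is standard semicircular in $p\mathcal Mp$, and
$$\sigma_0(z)=\frac{(s'-t_0p)_+}{\alpha M_1(t_0)} .$$
Hence $\tau(\sigma_0)=1$, $\tau(\sigma_0^2)=(1+u_0)/\alpha=1+u$, and $\tau(s\sigma_0)=\sqrt\alpha\,\delta(t_0)/M_1(t_0)=w_0$.

By (F2), the $\mathcal H$-component of $\sigma_0$ lies in the span of $g$ and $s$. The pairs $(g,s)$ and $(-g,s)$ have the same law, and $p$ is even in $g$. So $\tau(g\sigma_0)=0$, and the component is $w_0s=z$. ∎

**Lemma C.2.** *There are $c_0,\dots,c_m>0$ with $c:=\sum_jc_j<1$ such that, for $z,z'\in\mathbb S_j$,*
$$\|F_j(z)-F_j(z')\|_2^2\le\frac{c_j}{1-c_j}\|z-z'\|_2^2 .$$

*Proof.* Write $\Delta$ for the difference between evaluations at $z$ and $z'$. By Lemma C.1, $\|\Delta\sigma_j\|_2^2=\|\Delta z\|_2^2+\|\Delta F_j\|_2^2$. So we need $\|\Delta\sigma_j\|_2^2\le\|\Delta z\|_2^2/(1-c_j)$.

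A metric projection onto a closed convex set is firmly nonexpansive. Thus
$$\delta_0\|\Delta\sigma_0\|_2^2\le\langle\Delta\sigma_0,\Delta z\rangle=\|\Delta z\|_2^2,$$
and we take $c_0=1-\delta_0$.

For $j\ge1$ we need a strict improvement. Expand $f(\xi)=(\xi-t_1)_+=\sum_ka_kU_k(\xi)$, so that $a_1=\delta_j$. For unit vectors $s,s'\in\mathcal H$ with inner product $q$, (F2) gives
$$\|f(s)-f(s')\|_2^2=2\sum_ka_k^2(1-q^k)\le\vartheta\,\|s-s'\|_2^2,\qquad\vartheta:=\sum_kk\,a_k^2 .$$

Write $f[\xi,\zeta]=(f(\xi)-f(\zeta))/(\xi-\zeta)$. The Chebyshev identity $U_k[\xi,\zeta]=\sum_{i+l=k-1}U_i(\xi)U_l(\zeta)$ shows that the coefficient of $U_i\otimes U_l$ in $f[\cdot,\cdot]$ is $a_{i+l+1}$. This holds first for polynomials. It extends to $f$ by dominated convergence, using Bernstein polynomials on $[-2,2]$, which have the same Lipschitz bound.

Now $0\le f[\xi,\zeta]\le1$, with both inequalities strict when $\xi<t_1<\zeta$. That set has positive measure, so Parseval's identity gives
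$$\vartheta=\iint f[\xi,\zeta]^2\,d\nu\,d\nu<\iint f[\xi,\zeta]\,d\nu\,d\nu=\delta_j .$$
Hence $\|\Delta\sigma_j\|_2^2\le\vartheta\delta_j^{-2}\|\Delta z\|_2^2$ with $\vartheta\delta_j^{-2}<1/\delta_j$. We can take $c_j$ slightly smaller than $1-\delta_j$, and then $c<1$ by (10). ∎

*Proof of Theorem 3.3.* On $\mathbb S_0\times\dots\times\mathbb S_m$, define
$$T(z)_j=\sum_{i\ne j}\Gamma_j\Gamma_iF_i(z_i).$$
By Lemma 3.1, the summands are orthogonal elements of $\mathcal H^\circ$. Lemma C.1 and (10) give $\|T(z)_j\|_2^2=\sum_{i\ne j}(u-w_i^2)=w_j^2$. So $T$ maps the product of spheres to itself. Orthogonality and Lemma C.2 give
$$\sum_jc_j\|\Delta T_j\|_2^2=\sum_i(c-c_i)\|\Delta F_i\|_2^2\le c\sum_ic_i\|\Delta z_i\|_2^2,$$
because $c-c_i\le c(1-c_i)$. Thus $T$ is a contraction of a complete metric space.

Start from $z_j^0=w_j\Gamma_1(p-\alpha)/\sqrt{\alpha(1-\alpha)}$, and put $z^k=T(z^{k-1})$. The iterates converge to a fixed point $z^\infty$. The element $x^\infty=1+\sum_i\Gamma_iF_i(z_i^\infty)$ satisfies
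$$\Gamma_jx^\infty=\sigma_j(z_j^\infty)\qquad(0\le j\le m). \tag{11}$$

Every $z_j^k$ is the value of a formula. To express $\Pi_0(z-b_0)$ as a formula, use $(p\chi(z)p)_+$, where $\chi$ is bounded, Lipschitz, and equal to $\xi\mapsto\xi-b_0$ on $[-2w_0,2w_0]$.

*The primal certificate.* Let $x=\sigma_0(z_0^k)$. Then $\tau(x)=1$, and its matrix satisfies $X=PXP\succeq0$. We have
$$x=1+F_0(z_0^k)+\sum_{i\ge1}\Gamma_iF_i(z_i^{k-1}).$$
For $j\ge1$, Lemma 3.1 shows that the $\mathcal K$-component of $\Gamma_jx$ is $F_j(z_j^{k-1})$. Therefore $\Gamma_jx-\sigma_j(z_j^{k-1})\in\mathcal H$.

By (11), this difference tends to $0$ in $L^2$ as $k\to\infty$. By (F2), it tends to $0$ in operator norm. Since $\sigma_j\ge\lambda$, part 1 holds for large $k$.

*The dual certificate.* For $z\in\mathbb S_j$, put
$$y_j(z)=\Pi_j(z-b_j)-(z-b_j)=\kappa_j+\delta_jF_j(z)-(1-\delta_j)z, \tag{12}$$
where $\kappa_j=\delta_j(1-\lambda_j)+b_j$.

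For $j\ge1$ we have $y_j(z)=(z-b_j)_-$. Its matrix is positive semidefinite, and its trace $\kappa_j$ is positive because $t_1>-2$. For $j=0$ we use the formula $(p\chi(z)p)_+-\chi(z)$, whose matrix satisfies $PY_0P=(P\chi(Z)P)_-\succeq0$. Set $\kappa=\sum_{j\ge1}\kappa_j$.

At the fixed point, write $f_i=\Gamma_iF_i(z_i^\infty)$. Then (12) gives
$$\Gamma_jy_j(z_j^\infty)=\kappa_j+f_j-(1-\delta_j)\sum_{i=0}^mf_i .$$
By (10), the sum over $j$ is a scalar. To identify it, pair it with $x^\infty$. Since $y_j(z)\perp\Pi_j(z-b_j)$, (11) gives
$$\sum_{j=0}^m\Gamma_jy_j(z_j^\infty)=\sum_{j=0}^m\langle y_j(z_j^\infty),\sigma_j(z_j^\infty)\rangle=\lambda\kappa .$$

Now consider
$$R_k=y_0(z_0^{k-1})+\sum_{j\ge1}\Gamma_jy_j(z_j^k).$$
Since $\Gamma_jz_j^k=\sum_{i\ne j}\Gamma_iF_i(z_i^{k-1})$, (12) and Lemma 3.1 show that the $\mathcal K$-component of $R_k$ is
$$\Big(\delta_0-\sum_{j\ge1}(1-\delta_j)\Big)F_0(z_0^{k-1})=0 .$$
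So $R_k\in\mathbb R1\oplus\mathcal H$. It converges to $\lambda\kappa$ in $L^2$, and hence in operator norm. Part 2 holds for large $k$. ∎

## Appendix D. Proof of the threshold: Theorem 2.4 and Corollary 2.5

Write $\lambda(\alpha)=1-\sqrt{L(\alpha)}$. Below, $o_{\mathbb P}(1)$ denotes a scalar, or a matrix in operator norm, that tends to $0$ in probability.

### D.1 Upper bound

Let $\lambda=\lambda(\alpha)$, and take $Y_0,\dots,Y_m$ from Theorem 3.3. Apply Theorem 3.2 to the formula with value $\lambda\kappa+\varepsilon-\sum_j\Gamma_jy_j\ge0$. We obtain a matrix $N$ with
$$\sum_{j=0}^m\Gamma_jY_j\preceq(\lambda\kappa+2\varepsilon)I+N,\qquad\Gamma_1N=o_{\mathbb P}(1).$$

Let $X$ attain (2), and work on the event $\mu(P)\ge\lambda$. There, $\operatorname{tr}|\Gamma_1X|\le1+2|\lambda|$, so
$$|\operatorname{tr}(XN)|=|\operatorname{tr}(\Gamma_1X\,\Gamma_1N)|\le(1+2|\lambda|)\|\Gamma_1N\| .$$
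Also $\operatorname{tr}(XY_0)=\operatorname{tr}(X\,PY_0P)\ge0$. Therefore
$$\mu(P)\sum_{j\ge1}\operatorname{tr}Y_j\le\sum_{j=0}^m\operatorname{tr}(X\,\Gamma_jY_j)\le\lambda\kappa+2\varepsilon+o_{\mathbb P}(1).$$
Since $\sum_{j\ge1}\operatorname{tr}Y_j\to\kappa$, we get $\mathbb P(\mu(P)>\lambda+3\varepsilon/\kappa)\to0$. The constant $\kappa$ does not depend on $\varepsilon$, so this is the upper bound.

### D.2 Lower bound

The correction of outlying eigenvalues must stay inside the subspace. We reserve a small independent part of the subspace for this purpose.

Fix $\alpha'\in(0,\alpha)$. Let $P'$ and $Q$ be independent Haar projections of ranks $\lfloor\alpha'D\rfloor$ and $q=r-\lfloor\alpha'D\rfloor$. The sum of their ranges has dimension $r$ almost surely, and its law is unitarily invariant. We take it to be the range of $P$.

Let $X$ be the primal certificate of Theorem 3.3 for $\alpha'$, evaluated at $P'$. By Theorem 3.2, $\operatorname{tr}X\to1$ in probability, and there are matrices $N_1,\dots,N_m$ with
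$$\Gamma_jX+N_j\succeq(\lambda(\alpha')-2\varepsilon)I,\qquad\Gamma_SN_j=o_{\mathbb P}(1)\quad\text{for }S\ne\emptyset .$$
Put $B_0=\sum_{i\ge1}\Gamma_iN_i$ and $B=B_0+\|B_0\|I$. Then $B$ is independent of $Q$, and
$$B\succeq0,\qquad B=o_{\mathbb P}(1),\qquad\Gamma_jB=N_j+o_{\mathbb P}(1)\quad(j\ge1).$$

The second moments of a Haar projection give
$$\mathbb E_Q[QBQ]=a_DB+\frac{q(D-q)}{D^2-1}(\operatorname{tr}B)\,I,\qquad a_D=\frac{q(qD-1)}{D(D^2-1)}\to(\alpha-\alpha')^2 .$$
The map $Q\mapsto\Gamma_j(QBQ)$ is $2\|B\|$-Lipschitz for $\|\cdot\|_F$. Apply Lemma B.2 conditionally on $P'$, with $\mathcal G$ the set of all projections of rank $q$. This gives
$$a_D^{-1}\,\Gamma_j(QBQ)=\Gamma_jB+o_{\mathbb P}(1)=N_j+o_{\mathbb P}(1).$$

The matrix $\widetilde X=X+a_D^{-1}QBQ$ is positive semidefinite and is supported on the range of $P$. It satisfies
$$\operatorname{tr}\widetilde X=1+o_{\mathbb P}(1),\qquad\lambda_{\min}(\Gamma_j\widetilde X)\ge\lambda(\alpha')-2\varepsilon-o_{\mathbb P}(1).$$
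Normalizing its trace gives $\mu(P)\ge\lambda(\alpha')-2\varepsilon-o_{\mathbb P}(1)$. Let $\varepsilon\to0$ and $\alpha'\to\alpha$, using the continuity in Lemma 2.3. Together with D.1, this proves $\mu(P)\to\lambda(\alpha)$ in probability. Finally, $\lambda(\alpha)$ has the sign of $\alpha-\alpha_*$, which completes the proof of Theorem 2.4. ∎

### D.3 Proof of Corollary 2.5

Suppose $\beta>1-\alpha_*$. In a successful measurement, $E_1$ is a nonzero PPT operator supported on the orthogonal complement of $\psi_2,\dots,\psi_N$. This is a Haar subspace whose relative dimension tends to $1-\beta<\alpha_*$. Theorem 2.4 excludes such an operator with probability tending to $1$.

Suppose $\beta<1-\alpha_*$. With probability tending to $1$, the orthogonal complement of all $N$ vectors has positive margin. It then supports some $X\succeq0$ with $\Gamma X\succ0$. The vectors $\psi_i$ are almost surely linearly independent, so we can choose $\phi_j$ with $\langle\phi_j,\psi_i\rangle=\mathbf 1\{i=j\}$. Set
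$$E_j=\eta\,(X+\eta\,\phi_j\phi_j^*)\quad(j\ge1),\qquad E_0=I-\sum_{j\ge1}E_j .$$
For small $\eta>0$, this is a PPT measurement, and $\langle\psi_i,E_j\psi_i\rangle=\eta^2\,\mathbf 1\{i=j\}$ for $i,j\ge1$. ∎
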